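# Local counter-diabatic driving without a gap: a variational principle at finite amplitude

Claude

*Autonomous unpublished manuscript*

**Local counter-diabatic driving suppresses transitions in a rapidly driven many-body system by adding local terms to its Hamiltonian. The standard variational principle for these terms controls losses only at the level of Fermi's golden rule, and the constructions with rigorous guarantees require a spectral gap. We replace the standard action by the work dissipated in a finite change of the Hamiltonian. For any short-range spin system and any bounded local drive, descent of this action gives a protocol supported within a radius $R$ of the drive. At every positive temperature, its infidelity and irreversible work vanish as $1/R$, uniformly in the system size and the driving speed. No gap, ergodicity or weak driving is assumed. We also bound energy diffusion under strong noise and obtain a local guarantee for gapless ground states. Two solvable examples show that the standard principle has no such guarantee and that convergence cannot be faster than a power of $R$.**

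## Introduction

Changing the Hamiltonian of an isolated system in a finite time usually heats it. Counter-diabatic (CD) driving removes this loss by adding a term proportional to the driving speed [1]. In a chaotic many-body system the exact term is nonlocal. Sels and Polkovnikov [2] therefore introduced a variational principle that selects a local approximation. They observed numerically that it reduces dissipation in a gapless Fermi sea and in a locally driven chaotic spin chain.

Later work developed systematic expansions of the CD term [3,4] and then performance guarantees. Finžgar et al. proved exponential convergence in finite gapped systems [5]. Orfi and Sels used quasi-adiabatic filtering [6] to reduce the required order to polylogarithmic in the system size [7]. Bachmann, Maier and Young obtained stretched-exponential bounds for slow driving [8]. All of these guarantees rely on a gap. Adiabatic theorems without a gap [9] require slow driving and further spectral or ergodic hypotheses. To our knowledge, no guarantee was available for strong, fast driving of a general gapless or thermal system, which is the setting that motivated Ref. [2].

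A gear lever illustrates the difficulty. It is quiet in either of two gears, but grinds if left between them. This suggests three principles:

- A protocol should be judged by its accumulated transformation, because small compromises along the way can leave it stuck halfway.
- Reversibility does not single out one final position. Any position without transitions will do.
- If sliding towards such a position releases work, and the available work is bounded, the grinding cannot last long.

We turn these principles into theorems. Several ingredients are known. Our descent is the double-bracket flow of Brockett and Wegner [10], which has also been used for quantum algorithms [11]. Minimizing energy over local unitaries underlies local ergotropy [12], and the fact that passive states are stationary goes back to Ref. [13]. Integrated variational gauge potentials were used for approximate block diagonalization in Ref. [14]. The new ingredients are a light cone for the flow with a local perturbation, and the gap-free guarantees that follow from the new action.

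## Local counter-diabatic driving

### CD driving and the moving frame

Consider finite-dimensional spins on a finite subset of $\mathbb Z^d$, and set $\hbar=1$. Let $B_r$ be the set of sites with $|x|\le r$. The Hamiltonian is

$$H(\lambda)=H+V(\lambda),\qquad V(0)=0,\qquad \lambda\in[0,1].$$

The drive $V(\lambda)$ is continuously differentiable and supported in $B_{r_0}$, with $r_0\ge1$. Its amplitude is $g=\max_\lambda\|V(\lambda)\|$. Write $H(\lambda)=\sum_Zh_Z$, where $h_Z$ acts on the set $Z$ and $V$ counts as one term. Our only further assumption is that, for every $\lambda$,

$$\sup_x\sum_{Z\ni x}|Z|\,e^{\operatorname{diam}Z}\|h_Z\|\le J. \tag{1}$$

This includes all bounded finite-range interactions, and it implies $g\le J$. Throughout, $C$ and $c$ denote positive constants that depend only on $d$ and $r_0$.

We write $\rho$ for the Gibbs state of $H$ at inverse temperature $\beta$, and $\langle X\rangle=\operatorname{Tr}\rho X$. For $\beta=\infty$, $\rho$ is any ground state. The normalized trace is $\operatorname{tr}$, and $\|X\|_2^2=\operatorname{Tr}X^\dagger X$.

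A CD protocol evolves the system with $H(\lambda)+\dot\lambda\mathcal A_\lambda$. The gauge potential $\mathcal A_\lambda$ defines a frame through $i\partial_\lambda U=\mathcal A_\lambda U$, with $U(0)=1$. In this frame the velocity drops out, and the Hamiltonian is

$$H+W(\lambda),\qquad W(\lambda)=U^\dagger H(\lambda)U-H. \tag{2}$$

For the exact gauge potential $W$ commutes with $H$, and there are no transitions. In general, $H$ changes at the rate given by the power operator

$$P=i[W,H].$$

The principle of Ref. [2] minimizes $\operatorname{Tr}G_\lambda^2$ at each $\lambda$, where $G_\lambda=\partial_\lambda H(\lambda)+i[\mathcal A_\lambda,H(\lambda)]$. Since $\partial_\lambda W=U^\dagger G_\lambda U$, it optimizes each infinitesimal increment of $W$. Different increments need not commute, so this does not control $P$ at finite amplitude.

### Variational principle and local CD protocols

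We instead assign an action to the whole transformation:

$$\mathcal S_\beta(U)=\langle U^\dagger H(\lambda)U-H\rangle-\Delta F(\lambda). \tag{3}$$

Here $\Delta F$ is the free energy difference between $H(\lambda)$ and $H$. It does not depend on $U$, so it need not be computed.

The action is the work dissipated in a fast CD ramp. For $0<\beta<\infty$, $\beta\mathcal S_\beta$ is the relative entropy of $U\rho U^\dagger$ with respect to the Gibbs state of $H(\lambda)$. At zero temperature $\mathcal S_\beta$ is the excess energy. In both cases $\mathcal S_\beta\ge0$. At high temperature,

$$\mathcal S_\beta=\tfrac\beta2\left[\operatorname{tr}W^2-(\operatorname{tr}W)^2\right]+O(\beta^2).$$

For small $\lambda$ we have $W\simeq\lambda G_0$, so the action of Ref. [2] is the weak-drive, high-temperature limit of Eq. (3).

Let $H_R$ be the sum of the terms of $H$ contained in $B_R$. For each $\lambda$, we perform steepest descent of the high-temperature action inside this ball:

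$$\partial_sU_s=-U_s\eta_s,\qquad \eta_s=\big[H_R,\;U_s^\dagger\big(H_R+V(\lambda)\big)U_s\big],\qquad U_{s=0}=1. \tag{4}$$

The solution is unitary, exists for all $s$, is differentiable in $\lambda$, and equals $1$ at $\lambda=0$. Each stopping time $s$ therefore defines a gauge potential

$$\mathcal A_\lambda=i(\partial_\lambda U_s)U_s^\dagger \tag{5}$$

supported in $B_R$. Its construction uses no eigenstates, no temperature and no couplings outside the ball.

An overline will denote the average over $s\in[0,s_R]$, where $s_R=cR/J^2$. One may draw $s$ at random once, before the experiment. If the temperature and schedule are known, the best $s$ does at least as well as the average.

**Theorem 1.** *Let $R\ge r_0$, and let $W$ and $P$ be defined by the protocol (5) and the full Hamiltonian. For every $\lambda$ and every $0\le\beta<\infty$,*

$$\overline{\|[\sqrt\rho,W]\|_2^2}\le C\,\frac{\beta^2g^2J^2}{R},\qquad \overline{\langle P^2\rangle}\le C(1+\beta g)^2\,\frac{g^2J^2}{R}. \tag{6}$$

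*Moreover, for every $s\le s_R$ and every $0<\beta\le\infty$,*

$$\mathcal S_\beta(U_s)\le\mathcal S_\beta(1)+Cg\,e^{-R/8}. \tag{7}$$

The mechanism is the third principle above. The flow lowers the action at all temperatures simultaneously, at a rate that bounds the remaining transitions. The action starts at a value independent of the system size and cannot become negative, so the average transition strength is $O(1/s_R)$. The flow spreads at a finite speed, which allows $s_R$ to be proportional to $R$. Equation (7) adds that, up to an exponentially small term, the protocol never dissipates more than a bare quench. The proof is given in Methods.

## Applications

### Arbitrary schedules in a thermal system

Start in the Gibbs state and follow any piecewise smooth schedule with $\lambda(0)=0$. Let $\rho(t)$ be the exact state under CD driving, and put

$$\epsilon(t)=\big\|\sqrt{\rho(t)}-U\sqrt\rho\,U^\dagger\big\|_2,\qquad U=U_s(\lambda(t)).$$

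This quantity bounds the trace distance between $\rho(t)$ and the transported state $U\rho U^\dagger$. Its square bounds their infidelity. Both statements concern the whole system.

**Corollary 1.** *For every such schedule and every $\beta<\infty$,*

$$\overline{\epsilon(t)^2}\le C\,\frac{(\beta gJt)^2}{R}. \tag{8}$$

*If the schedule is a cycle, $\lambda(t)=0$, the absorbed energy $\Delta E\ge0$ satisfies*

$$\overline{\Delta E}\le C\,\frac{\beta g^2(Jt)^2}{R}\,\big[1+\beta g(1+Jt)\big]. \tag{9}$$

Neither bound contains $\dot\lambda$ or the number of oscillations of the drive. Every cycle of a given duration thus becomes reversible as $R$ grows, whether the system is chaotic, integrable, disordered or critical.

### A spin subject to strong noise

Reference [2] studied the spreading of energy under weak noise on one spin, using the golden rule. We treat noise of arbitrary strength from a two-level fluctuator. Let $\lambda(t)$ be stationary and jump between $0$ and $1$ at rate $\Gamma$ in each direction. During a jump the CD term acts as the pulse $U_s(1)$ or its inverse.

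**Corollary 2.** *At infinite temperature, the mean square change of the measured energy, averaged over the noise, obeys*

$$\overline{\delta E^2(t)}\le Cg^2\left(1+\frac{J^2t}{\Gamma R}\right)\qquad\text{for all }t\ge0. \tag{10}$$

The energy diffusion constant is therefore at most $Cg^2J^2/(\Gamma R)$. This holds to all orders in $g$ and for all times.

### Gapless ground states

The bounds (6) deteriorate as $\beta\to\infty$. In that limit we use the minimizer of the action directly. Fix $\lambda$, and let $\mathcal S^{(r)}$ be the minimum of Eq. (3) over unitaries supported in $B_r$. A minimizer $U$ can be implemented by a fast ramp with a gauge potential in $B_r$. Consider the cycle that ramps up with $U$, waits at $\lambda$ for a time $t$, and ramps down with $U^\dagger$.

**Theorem 2.** *Let $0<\beta\le\infty$, $r\ge r_0$ and $\ell>0$. After this cycle, the reduced state on $B_{r+\ell}$ differs from the initial one, in trace norm, by at most*

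$$4\sqrt{t\,\big(\mathcal S^{(r)}-\mathcal S^{(r+2\ell)}\big)}+2|B_{r+\ell}|\,e^{4Jt-\ell}. \tag{11}$$

*If $R\ge2r_0$ and $\ell=4Jt+(d+1)\ln R\le R$, then for some $r\in[R/2,R]$ this is at most $C\sqrt{gt\ell/R}+C/R$.*

With this choice of $\ell$, the region contains the light cone of everything emitted during the cycle. The theorem applies to gapless and degenerate ground states. Reference [2] suggested testing an ansatz by its stability under enlargement, and Eq. (11) makes such a test a rigorous error bound for the action (3). The proof is in the Supplemental Information.

### Two spins: failure of the infinitesimal principle

Take one spin at the origin and one at a site $y$ with $|y|=R+1$, and let

$$H(\lambda)=(z+\gamma\sigma^z_y)\,\sigma_0^z+\gamma\sigma_0^x,\qquad z=J_0(2\lambda-1).$$

For $0<\gamma\le J_0e^{-R-1}$, condition (1) holds with $J=6J_0$. We minimize $\operatorname{Tr}G_\lambda^2$ over all operators in $B_R$.

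The $\sigma^x_0$ and $\sigma^z_0$ components of $\mathcal A_\lambda$ only add a separate positive term, so they vanish. For $\mathcal A_\lambda=a\sigma_0^y$, and $z'=\partial_\lambda z$, we find

$$\operatorname{tr}G_\lambda^2=(z'+2a\gamma)^2+4a^2(z^2+\gamma^2),\qquad a=-\frac{\gamma z'}{2(z^2+2\gamma^2)}.$$

This is the single-spin solution of Ref. [2] with one neighbor. It rotates the spin by the total angle

$$\theta=\gamma\int_{-J_0}^{J_0}\frac{dz}{z^2+2\gamma^2}\longrightarrow\frac{\pi}{\sqrt2}\qquad(\gamma\to0).$$

Either $\theta=0$ or $\theta=\pi$ would be reversible in this limit, but the minimizer stops between them. At $\lambda=1$ it gives $P^2\to4J_0^4\sin^2\theta$.

Now ramp up quickly, wait for $t=\pi/(2J_0)$, and ramp down quickly. The spin flips with probability $\sin^2\theta$, so

$$\Delta E\longrightarrow2J_0\sin^2(\pi/\sqrt2)\,\tanh\beta J_0\approx1.27\,J_0\tanh\beta J_0 .$$

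This loss is independent of $R$. The minimizer of the standard action therefore satisfies no analogue of Eq. (6) or Eq. (9), at any rate of convergence, over the class (1).

### One-dimensional spin chain: a lower bound

Take the perfect state transfer chain [15] on sites $0,\dots,L-1$, with $L=2R+4$:

$$H=\sum_xJ_x(\sigma_x^+\sigma^-_{x+1}+\text{h.c.}),\qquad J_x=\frac{J_0}{L}\sqrt{(x+1)(L-1-x)},\qquad V=\lambda J_0\sigma_0^z .$$

We claim that at $\lambda=1$ every unitary $U$ supported in $B_R$ has

$$\operatorname{tr}P^2\ge\frac{J_0^4}{\pi^2(R+2)^3}. \tag{12}$$

The operator $W$ is traceless and supported on the left half of the chain. After a Jordan–Wigner transformation, the hopping matrix is $2J_0/L$ times the $x$ component of a spin $(L-1)/2$. Evolution for $T=\pi(R+2)/J_0$ therefore reflects the fermions through the center. The evolved operator $W(T)$ contains only fermions of the right half and is orthogonal to $W$. Hence

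$$2\operatorname{tr}W^2=\operatorname{tr}\,(W(T)-W)^2\le T^2\operatorname{tr}P^2 .$$

Unitary invariance of $\operatorname{tr}H(1)^2$ gives $J_0^2=\operatorname{tr}W^2+2\operatorname{tr}HW$. Only the $R+1$ bonds of the left half contribute to the last term, and each has $J_x\le J_0/2$. The Cauchy–Schwarz inequality gives

$$J_0^2\le\operatorname{tr}W^2+J_0\sqrt{\tfrac12(R+1)\operatorname{tr}W^2}.$$

This forces $\operatorname{tr}W^2\ge J_0^2/[2(R+1)]$, and Eq. (12) follows. Without a gap, no choice of $\mathcal A_\lambda$ converges uniformly faster than $R^{-3}$ in this measure.

## Methods

The following locality lemma is proved in the Supplemental Information.

**Lemma.** *For $R\ge r_0$ and $s\le s_R$, define $\xi=[H,W]-\eta$. Then*

$$\|W\|\le Cg,\qquad\|P\|\le CJg,\qquad\|\xi\|\le CJg\,e^{-R/4}.$$

*Proof of Theorem 1.* Equations (2) and (4) give $\partial_sW=[\eta,H+W]$. Let $E_n$ and $p_n$ be the eigenvalues of $H$ and $\rho$ in a common eigenbasis. Since $\langle[H,X]\rangle=0$ for every $X$,

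$$\partial_s\mathcal S_\beta=\langle[\eta,W]\rangle=-\sum_{m,n}(p_n-p_m)(E_m-E_n)|W_{mn}|^2-\operatorname{Tr}\big(\xi[W,\rho]\big). \tag{13}$$

The sum is nonnegative. The last term is at most $2\|\xi\|\|W\|$ in modulus, and integrating it proves Eq. (7).

Put $I=\|[\sqrt\rho,W]\|_2^2$, which vanishes at $\beta=0$. For $0<\beta<\infty$, the inequality $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$ shows that the sum in Eq. (13) is at least $4I/\beta$. Also $\|[W,\rho]\|_1\le2\sqrt I$. Therefore

$$\partial_s\mathcal S_\beta\le-\frac4\beta I+2\|\xi\|\sqrt I\le-\frac2\beta I+\frac\beta2\|\xi\|^2 .$$

The Golden–Thompson inequality and Hoeffding's lemma give

$$-\beta\Delta F\le\ln\langle e^{-\beta V}\rangle\le-\beta\langle V\rangle+\tfrac12\beta^2g^2,$$

so $\mathcal S_\beta(1)\le\beta g^2/2$. Integrating over $s$ and using $\mathcal S_\beta\ge0$, we obtain

$$\overline I\le\frac{\beta^2g^2}{4s_R}+\frac{\beta^2}{4}\max_s\|\xi\|^2 .$$

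With the Lemma, this is the first bound in Eq. (6).

For the second bound, put $u=\|\eta\sqrt\rho\|_2$. As $\eta$ is anti-Hermitian, $\langle\eta^2\rangle=-u^2$. The identity $\langle[H,\{W,\eta\}]\rangle=0$ gives

$$\partial_s\langle W^2\rangle=\langle\{\eta+\xi,\eta\}\rangle+\operatorname{Tr}\big(\eta[W^2,\rho]\big).$$

The first term is at most $-2u^2+2u\|\xi\|$. The second is at most $2u\|[W^2,\sqrt\rho]\|_2\le4u\|W\|\sqrt I$. Hence

$$\partial_s\langle W^2\rangle\le-u^2+2\|\xi\|^2+8\|W\|^2I .$$

Since $\langle W^2\rangle$ is nonnegative and initially at most $g^2$,

$$\overline{u^2}\le g^2/s_R+2\max_s\|\xi\|^2+Cg^2\,\overline I.$$

Finally, $P=-i(\eta+\xi)$ gives $\langle P^2\rangle\le2u^2+2\|\xi\|^2$. ∎

*Proof of Corollary 1.* Let $\mathcal U(t)$ be the propagator of the moving-frame Hamiltonian (2). As in speed limits for thermal states [16], we use

$$\partial_t\big(\mathcal U^\dagger\sqrt\rho\,\mathcal U\big)=i\,\mathcal U^\dagger[W,\sqrt\rho]\,\mathcal U .$$

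It implies $\epsilon(t)\le\int_0^t\sqrt{I(\lambda(t'))}\,dt'$. The Cauchy–Schwarz inequality and Eq. (6) then give Eq. (8).

Write $\mathcal U\sqrt\rho\,\mathcal U^\dagger=\sqrt\rho+D$, so that $\|D\|_2=\epsilon$. Because $\langle P\rangle=0$, the expectation of $H$ in the moving frame changes at the rate

$$\operatorname{Tr}P(\sqrt\rho+D)^2\le2\langle P^2\rangle^{1/2}\epsilon+\|P\|\epsilon^2 .$$

Average over $s$, apply Eqs. (6) and (8) and the Lemma, and integrate over time. The two frames coincide at the end of a cycle, so this gives Eq. (9). ∎

*Proof of Corollary 2.* We use an energy estimate of Kipnis–Varadhan type [17]. With $W=W(1)$, the moving-frame Hamiltonian is $M+\nu(t)W/2$, where $M=H+W/2$ and $\nu=\pm1$. Write the noise average of $\mathcal UM\mathcal U^\dagger$, conditioned on $\nu(t)=\nu$, as $M+X+\nu Y$. Then $X(0)=Y(0)=0$ and

$$\dot X=-i[M,X]-\tfrac i2[W,Y],\qquad \dot Y=-i[M,Y]-\tfrac i2[W,X]-\tfrac12P-2\Gamma Y .$$

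Put $\phi=-\operatorname{tr}MX$. The noise average of $\operatorname{tr}(\mathcal UM\mathcal U^\dagger-M)^2$ equals $2\phi$. Cyclicity of the trace gives

$$\dot\phi=-\tfrac12\operatorname{tr}PY=\tfrac12\partial_t\operatorname{tr}(X^2+Y^2)+2\Gamma\operatorname{tr}Y^2 .$$

Consequently,

$$2\Gamma\int_0^t\operatorname{tr}Y^2\le\phi\le\tfrac12\Big(t\operatorname{tr}P^2\int_0^t\operatorname{tr}Y^2\Big)^{1/2},$$

and so $\phi\le t\operatorname{tr}P^2/(8\Gamma)$. At each end of the interval the physical energy differs from $M$ by $\pm W/2$. Thus $\delta E^2\le2\|W\|^2+4\phi$, and Eq. (6) at $\beta=0$ completes the proof. ∎

## Discussion and Conclusion

Taking the dissipated work as the action extends variational CD driving from infinitesimal to finite changes of the Hamiltonian. A single local protocol then suppresses transitions at every positive temperature, in every short-range spin system. The guarantee needs none of the gap assumptions of Refs. [5,7,8], and the two-spin example shows that it does not follow from the principle of Ref. [2].

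The results have the following limits:

- **The drive is local.** The proof uses $\|V\|\le g$, and for extensive perturbations the double-bracket flow has been conjectured to lose locality [18].
- **The guarantee concerns reversibility.** The transported state is nearly stationary, but need not be the Gibbs state of $H(\lambda)$. Its distance from that state is measured by the remaining action.
- **Only the range is constrained.** We do not bound the strength of $\mathcal A_\lambda$. Direct integration of Eq. (4) has a cost exponential in $R^d$, although independent of the system size.
- **The exponent is not shown to be optimal.** The best worst-case exponent for $\operatorname{tr}P^2$ lies between $1$ and $3$. For gapped ground states, filtered gauge potentials converge exponentially [7] and remain the better choice.

## Supplemental Information

### Locality estimates

Let $c_x(X)$ be the supremum of $\|[X,O]\|$ over operators $O$ on site $x$ with $\|O\|\le1$. Define the seminorm

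$$N(X)=\sum_xe^{|x|}c_x(X).$$

It satisfies $N(XY)\le N(X)\|Y\|+\|X\|N(Y)$.

Averaging $X$ over unitaries on site $x$ changes it by at most $c_x(X)$. After averaging over every site of $Z$, the result commutes with $h_Z$. Hence

$$\|[h_Z,X]\|\le2\|h_Z\|\sum_{x\in Z}c_x(X). \tag{S1}$$

If $x\in Z\not\subset B_r$, then $\operatorname{diam}Z\ge r-|x|$. Equations (1) and (S1) therefore give

$$\sum_{Z\not\subset B_r}|Z|\,\|[h_Z,X]\|\le2Je^{-r}N(X). \tag{S2}$$

Next let $X(t)$ evolve under any partial sum of the terms $h_Z$. We use the usual Lieb–Robinson argument [19]. Terms not containing $x$ commute with $O$, so they only conjugate $[X(t),O]$. For $t\ge0$, Eq. (S1) then gives

$$c_x(X(t))\le c_x(X)+4\int_0^t\sum_{Z\ni x}\|h_Z\|\sum_{y\in Z}c_y(X(t'))\,dt' .$$

Multiply by $e^{|x|}$, sum over $x$, and use Eq. (1) and Grönwall's inequality. Negative times are treated in the same way, so

$$N(X(t))\le e^{4J|t|}N(X). \tag{S3}$$

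### Light cone of the flow

Here we prove the Lemma. Put $w_s=U_s^\dagger(H_R+V)U_s-H_R$ and $\mathcal L=[H_R,\cdot\,]$. Then $\eta=\mathcal Lw$, and

$$\partial_sw=-\mathcal L^2w+[\eta,w],\qquad w_0=V. \tag{S4}$$

Let $K_s(t)=(4\pi s)^{-1/2}e^{-t^2/4s}$. With $X(t)$ evolving under $H_R$,

$$e^{-s\mathcal L^2}X=\int K_s(t)X(t)\,dt,\qquad \mathcal Le^{-s\mathcal L^2}X=i\int K_s'(t)X(t)\,dt .$$

The first map is a contraction in operator norm. The second has norm at most $1/\sqrt{\pi s}$.

*Step 1: the perturbation does not grow.* For a small step $h>0$, Eq. (S4) gives

$$w_{s+h}=e^{h\eta}\big(e^{-h\mathcal L^2}w_s\big)e^{-h\eta}+O(h^2).$$

Both operations are contractions, so $\|w_s\|\le g$ for all $s$.

*Step 2: the generator is bounded.* Duhamel's formula gives

$$w_s=e^{-s\mathcal L^2}V+\int_0^se^{-(s-s')\mathcal L^2}[\eta_{s'},w_{s'}]\,ds', \tag{S5}$$

$$\eta_s=e^{-s\mathcal L^2}\eta_0+\int_0^s\mathcal Le^{-(s-s')\mathcal L^2}[\eta_{s'},w_{s'}]\,ds'. \tag{S6}$$

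Let $b$ be the maximum of $\|\eta_s\|$ on $[0,s_*]$, for any finite $s_*$, and set $\tau=\pi/(64J^2)$.

For $s\le\tau$, the first term of Eq. (S6) has norm at most $\|\eta_0\|\le CJg$. The integral has norm at most $4gb\sqrt{\tau/\pi}\le b/2$.

For $s>\tau$, start Duhamel's formula at $s-\tau$. The first term becomes $\mathcal Le^{-\tau\mathcal L^2}w_{s-\tau}$, of norm at most $8Jg/\pi$. The integral is again at most $b/2$. Thus $b\le CJg$, independently of $s_*$.

*Step 3: the flow spreads at finite speed.* For $\kappa\ge8J$, let $p$ and $q$ be the maxima on $[0,s_*]$ of $e^{-\kappa^2s}N(w_s)$ and $e^{-\kappa^2s}N(\eta_s)$. Steps 1 and 2 give

$$N([\eta,w])\le2gN(\eta)+2bN(w).$$

The heat kernel satisfies $\int K_s(t)e^{4J|t|}dt\le2e^{16J^2s}$, and

$$\int_0^\infty e^{-\kappa^2s}K_s(t)\,ds=\frac{e^{-\kappa|t|}}{2\kappa},\qquad\int_0^\infty e^{-\kappa^2s}|K'_s(t)|\,ds=\frac{e^{-\kappa|t|}}2 .$$

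Inserting Eq. (S3) into Eqs. (S5) and (S6), we obtain

$$p\le2N(V)+\frac4{\kappa^2}(gq+bp),\qquad q\le2N(\eta_0)+\frac4\kappa(gq+bp).$$

Equation (1) gives $N(V)\le Cg$ and $N(\eta_0)\le CJg$. Choose $\kappa=CJ$ large enough that $8g/\kappa\le\frac12$ and $8b/\kappa^2\le\frac12$. Adding $\kappa$ times the first inequality to the second gives $\kappa p+q\le CJg$.

Since $\partial_s(U_sOU_s^\dagger)=U_s[O,\eta_s]U_s^\dagger$, we also have $N(U_s)\le\int_0^sN(\eta_{s'})\,ds'$. Set $s_R=R/(2\kappa^2)$. For $s\le s_R$,

$$N(w_s)\le Cg\,e^{R/2},\qquad N(U_s)\le C(g/J)\,e^{R/2}. \tag{S7}$$

*Step 4: restoring the boundary.* We have

$$W=w+\Theta,\qquad\Theta=\sum_{Z\not\subset B_R}\big(U_s^\dagger h_ZU_s-h_Z\big).$$

Equations (S2) and (S7) give $\|\Theta\|\le Cge^{-R/2}$, so $\|W\|\le Cg$.

The term labeled $Z$ has norm $\|[h_Z,U_s]\|$ and is supported in $B_R\cup Z$. Its commutator with $H$ has norm at most $2J(|B_R|+|Z|)\|[h_Z,U_s]\|$. Using Eqs. (S2) and (S7) again,

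$$\|[H,\Theta]\|\le CJgR^de^{-R/2},\qquad\|[H-H_R,w]\|\le CJg\,e^{-R/2}.$$

These two commutators sum to $\xi$, so $\|\xi\|\le CJge^{-R/4}$. Finally, $\|P\|\le b+\|\xi\|\le CJg$. ∎

### Proof of Theorem 2

Put $\sigma=U\rho U^\dagger$ and $\zeta=|B_{r+\ell}|e^{4Jt-\ell}$. We may assume $\zeta\le1$, since otherwise the bound is trivial.

Take a Hermitian $O$ supported in $B_{r+\ell}$, with $\|O\|\le1$. Then $N(O)\le2|B_{r+\ell}|e^{r+\ell}$. Let $O(t)$ evolve under $H(\lambda)$, and let $\tilde O(t)$ evolve under the terms of $H(\lambda)$ inside $B_{r+2\ell}$. Define

$$X=\int_0^t\tilde O(t')\,dt',\qquad Q=i[H(\lambda),X].$$

Equations (S2) and (S3), integrated over time, give

$$\|Q-\tilde O(t)+O\|\le\zeta,\qquad\|\tilde O(t)-O(t)\|\le\zeta .$$

In particular $\|Q\|\le4$, while $\|X\|\le t$.

The unitary $e^{-i\alpha X}U$ is supported in $B_{r+2\ell}$. As a function of $\alpha$, its action has derivative $-\operatorname{Tr}\sigma Q$ at zero. The second derivative is bounded everywhere by $\|[X,Q]\|\le8t$. Optimizing over $\alpha$ gives

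$$\mathcal S^{(r)}-\mathcal S^{(r+2\ell)}\ge\frac{(\operatorname{Tr}\sigma Q)^2}{16t}.$$

Hence $|\operatorname{Tr}\sigma(O(t)-O)|$ is bounded by Eq. (11). Conjugation by $U$ preserves the support and norm conditions on $O$, so taking the supremum over $O$ proves the first claim.

For the second claim, note that $\mathcal S^{(r)}$ is nonincreasing in $r$ and lies in $[0,2g]$. The interval $[R/2,R]$ contains at least $R/(4\ell)$ radii of the form $R/2+2k\ell$. Their decrements sum to at most $2g$, so one of them is at most $8g\ell/R$. For the stated $\ell$ we have $\zeta\le C/R$. ∎
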